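\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm,height=23cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\Dp}{\mathcal{D}_{\infty,+}(\lambda)}
\newcommand{\Hp}{\mathcal{H}_{\infty,+}(\lambda)}
\newcommand{\AP}{H_{\infty,+}^{\lambda}[\re>0]}
\newcommand{\E}{\mathcal{E}(\lambda)}

\title{An elementary approach to Fr\'echet spaces\\ of general Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Defant, Fern\'andez-Vidal, Schoolmann and Sevilla-Peris described the structure of the space of all Dirichlet series $\sum a_ne^{-\lambda_ns}$ that converge on $[\re>0]$ and are bounded on each smaller half plane. It is always Schwartz. It is complete, barrelled or Montel exactly when Bohr's theorem holds for $\lambda$, and it is a nuclear Fr\'echet space exactly when $\log n=o(\lambda_n)$. We give a short proof of this theorem, for every frequency, from the maximum principle and a gliding hump. It needs neither Riesz summability nor the Carleson--Hunt theorem.
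\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_n)$ be a frequency, that is, $0\le\lambda_1<\lambda_2<\cdots$ and $\lambda_n\to\infty$. The formal sums $D=\sum a_ne^{-\lambda_ns}$ with complex coefficients are called $\lambda$-Dirichlet series. Suppose that $D$ converges somewhere and that its sum continues to a bounded holomorphic function on $[\re>0]$. If every such $D$ converges uniformly on $[\re>\sigma]$ for all $\sigma>0$, one says that \emph{Bohr's theorem holds for $\lambda$}. This is true for $\lambda=(\log n)$ by \cite{Bohr}, and false for some frequencies by \cite{Neder}.

Our subject is the space $\Dp$ of those $\lambda$-Dirichlet series which converge on $[\re>0]$ and whose sum is bounded on $[\re>\sigma]$ for each $\sigma>0$. Bonet \cite{Bonet} studied it for ordinary series, and Defant, Fern\'andez-Vidal, Schoolmann and Sevilla-Peris \cite{DFSS} did so for arbitrary frequencies. They proved that it is always a Schwartz space, and that each of completeness, barrelledness and the Montel property is equivalent to Bohr's theorem. In that case the monomials are a basis, and the space can be described through Hardy spaces on compact groups or through almost periodic functions. They also determined when it is a nuclear Fr\'echet space. We collect all these statements in Theorem~\ref{main} and prove them from textbook facts.

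The proof in \cite{DFSS} draws on a large body of earlier work. Completeness is taken from the equivalence theorem of Defant and Schoolmann \cite[Theorem~5.1]{DSHelson}. The obstacle there is that Bohr's theorem concerns only series which converge somewhere, and a limit of such series need not be of this kind. It is overcome with the convergence of almost all vertical limits of a series, which \cite{DSHelson} derives from the Carleson--Hunt theorem. The other ingredients are Riesz means and Bohr--Cahen formulas \cite{HR,Schoolmann}, the identification in \cite[Theorem~2.16]{DSRiesz}, a Montel theorem for almost periodic functions, and the Grothendieck--Pietsch criterion. Some of these have since been revisited. Bayart \cite{Bayart} replaced Riesz means by a convolution formula, which Debrouwere and Tranoy \cite{DT} then proved more directly, and Andersson \cite{Andersson} gave another proof of the Montel theorem. We know of no earlier proof of completeness under Bohr's theorem alone that avoids Carleson's theorem.

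We use two short lemmas instead. The first (Lemma~\ref{approx}) approximates a bounded Dirichlet series by explicit polynomials, with an exponentially small error. It follows from the maximum principle, and it yields the Schwartz property and the completion of $\Dp$ at once. The second (Lemma~\ref{hump}) turns Bohr's theorem into an inequality for polynomials, by a gliding hump. The point is to normalise each hump by its \emph{largest partial sum}. The resulting series then converges somewhere by construction, so the obstacle above does not arise.

Several of the ideas have a history. The polynomials in Lemma~\ref{approx} are the half plane form of Babenko's means for bounded functions on the disc \cite{Babenko} (see also \cite{Pinkus}). Series assembled from blocks appear, for specially built frequencies, in the counterexamples of \cite{Neder,Schoolmann}. The inequality for partial sums is a variant of the one in \cite{CDMS} and \cite[Remark~5.3]{DFSS}, and we deduce it from barrelledness just as \cite{DFSS} does. Poisson measures on Dirichlet groups come from \cite{DSHp}.

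\section{Preliminaries}

We fix the notation and list the classical facts that we use.

\subsection{Dirichlet series}

For $D=\sum a_ne^{-\lambda_ns}$ and $z\in\mathbb C$ we write
\[
S_ND=\sum_{n=1}^Na_ne^{-\lambda_ns}
\qquad\text{and}\qquad
\tau_zD=\sum a_ne^{-\lambda_nz}e^{-\lambda_ns}.
\]
A \emph{polynomial} is a finite linear combination of the monomials $e_n=e^{-\lambda_ns}$. For $\sigma\ge0$ and a function $f$ on $[\re>\sigma]$ we put
\[
\|f\|_\sigma=\sup_{\re s>\sigma}|f(s)|.
\]
The following three facts are Abel summation (see \cite[Chapter~II]{HR}), the maximum principle (see \cite[Chapter~I]{Garnett}) and the Phragm\'en--Lindel\"of theorem (see \cite[\S5.61]{Titchmarsh}).
\begin{enumerate}[label=(F\arabic*)]
\item\label{abel} If the partial sums of a Dirichlet series are bounded at a real point $c$, then the series converges on $[\re>c]$. Its sum is holomorphic there, and bounded on the real half line $(c,\infty)$.
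\item\label{maxp} Let $u$ be a bounded continuous complex function on a closed half plane, harmonic in the interior. If $|u|\le M$ on the boundary line, then $|u|\le M$ everywhere.
\item\label{pl} Let $g$ be holomorphic near a closed quadrant, with $|g(s)|\le Ce^{C|s|}$ on the quadrant. If $g$ is bounded on both edges, then it is bounded on the quadrant.
\end{enumerate}
For $L(\lambda)=\limsup_n(\log n)/\lambda_n$ we have
\begin{equation}\label{L}
L(\lambda)=0\iff\sum_ne^{-\varepsilon\lambda_n}<\infty\ \text{ for all }\varepsilon>0.
\end{equation}
Indeed, if $L(\lambda)=0$, then $e^{-\varepsilon\lambda_n}\le n^{-2}$ for large $n$. Conversely, if the sum is finite, then it bounds $ne^{-\varepsilon\lambda_n}$ for all $n$, so that $L(\lambda)\le\varepsilon$.

\subsection{Fr\'echet spaces}

Each locally convex space $X$ below is defined by norms $\|\cdot\|_\sigma$, $\sigma>0$, which decrease as $\sigma$ grows. The values $\sigma=1/k$ already give the topology, so $X$ is metrizable (pre-Fr\'echet). On $\Dp$ we take the norms $\|\cdot\|_\sigma$ of the sum of the series.

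Write $X_\sigma=(X,\|\cdot\|_\sigma)$. The space $X$ is \emph{Schwartz} if for each $\sigma>0$ there is $0<\rho<\sigma$ such that the identity $X_\rho\to X_\sigma$ is precompact. It is \emph{nuclear} if $\rho$ can be chosen so that this identity has the form
\begin{equation}\label{nuc}
f=\sum_j\varphi_j(f)\,y_j,\qquad\text{with}\quad \sum_j\|\varphi_j\|_{X_\rho^*}\,\|y_j\|_\sigma<\infty .
\end{equation}
It is \emph{Montel} if it is barrelled and its bounded sets are relatively compact. We use that Fr\'echet--Schwartz spaces are Montel, and that on a barrelled space every pointwise bounded family of continuous functionals is equicontinuous (see \cite{MV}).

\section{The Fr\'echet space generated by polynomials}

In this section we identify the completion of $\Dp$. Let $H_{\infty,+}$ be the Fr\'echet space of all holomorphic functions $f$ on $[\re>0]$ with $\|f\|_\sigma<\infty$ for every $\sigma>0$.

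\subsection{Approximation}

For $D=\sum a_ne^{-\lambda_ns}$, $x\ge0$ and $\delta>0$ consider the polynomial
\[
B_{x,\delta}D=\sum_{\lambda_n<x}a_n\big(1-e^{-2\delta(x-\lambda_n)}\big)e^{-\lambda_ns}.
\]

\begin{lemma}\label{approx}
Suppose that $D$ converges somewhere and that its sum extends to some $f\in H_{\infty,+}$. Then for all $\rho,\delta,x>0$
\begin{equation}\label{key}
\|f-B_{x,\delta}D\|_{\rho+\delta}\le e^{-\delta x}\|f\|_\rho .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $D$ by $\tau_\rho D$, we may assume that $\rho=0$ and that $f$ is bounded and holomorphic near $[\re\ge0]$. The function
\[
g(s)=e^{xs}\Big(f(s)-\sum_{\lambda_n<x}a_ne^{-\lambda_ns}\Big)
\]
satisfies $|g(s)|\le Ce^{x\re s}$ on $[\re\ge0]$. For large real $s$ it is the sum of the Dirichlet series $\sum_{\lambda_n\ge x}a_ne^{-(\lambda_n-x)s}$, so by \ref{abel} it is bounded on $[0,\infty)$. Applying \ref{pl} to the upper and the lower quadrant, we see that $g$ is bounded on $[\re\ge0]$. Hence
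\[
u(s)=g(s)+\sum_{\lambda_n<x}a_ne^{-(x-\lambda_n)\overline s}
=e^{xs}\Big(f(s)-\sum_{\lambda_n<x}a_n\big(1-e^{-2(x-\lambda_n)\re s}\big)e^{-\lambda_ns}\Big)
\]
is bounded and harmonic, by the first expression. By the second, $|u|=|f|$ on the imaginary axis, so $|u|\le\|f\|_0$ by \ref{maxp}. On the line $[\re=\delta]$ this reads $|f-B_{x,\delta}D|\le e^{-\delta x}\|f\|_0$, and \ref{maxp} extends the bound to $[\re>\delta]$.
\end{proof}

\subsection{The space}

Let $\E$ be the closure of the polynomials in $H_{\infty,+}$. If $f$ is a polynomial with coefficients $a_n(f)$ and $\sigma\ge0$, then taking the mean value of $|f|^2$ on $[\re=\sigma]$ gives
\begin{equation}\label{bessel}
\Big(\sum_n|a_n(f)|^2e^{-2\lambda_n\sigma}\Big)^{1/2}\le\|f\|_\sigma .
\end{equation}
So the functionals $a_n$ extend continuously to $\E$, and \eqref{bessel} holds there for $\sigma>0$. The finite rank operators $S_N$ and $B_{x,\delta}$ are thereby defined on $\E$, and they are bounded with respect to any two of the norms. By continuity, \eqref{key} passes from polynomials to all $f\in\E$:
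\begin{equation}\label{keyE}
\|f-B_{x,\delta}f\|_{\rho+\delta}\le e^{-\delta x}\|f\|_\rho .
\end{equation}
Letting $x\to\infty$ shows that $f=0$ if all $a_n(f)$ vanish. We may therefore identify $f\in\E$ with the formal series $\sum a_n(f)e^{-\lambda_ns}$.

\begin{proposition}\label{completion}
If $D=\sum a_ne^{-\lambda_ns}$ and $f$ are as in Lemma~\ref{approx}, then $f\in\E$ and $a_n(f)=a_n$ for all $n$. In particular, $\E$ is the completion of $\Dp$. Both spaces are Schwartz.
\end{proposition}

\begin{proof}
For each $\delta>0$, \eqref{key} gives $\|f-B_{x,\delta}D\|_{2\delta}\to0$ as $x\to\infty$. Thus $f\in\E$, and $a_n(f)=\lim_xa_n(B_{x,\delta}D)=a_n$ by \eqref{bessel}. It follows that $\Dp$ is a subspace of $\E$, and it is dense because it contains the polynomials. If $X$ is either space, then by \eqref{keyE} the identity $X_\delta\to X_{2\delta}$ is a norm limit of bounded finite rank operators, and so it is precompact.
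\end{proof}

\subsection{Coincidence}

We now recognise $\E$ as two other spaces from \cite{DFSS}. This is needed only for statement \ref{coin} of Theorem~\ref{main}.

Fix a $\lambda$-Dirichlet group. This is a compact abelian group $G$ together with a continuous homomorphism $\beta\colon\mathbb R\to G$ with dense range, such that there are characters $h_n$ with $h_n(\beta(t))=e^{-i\lambda_nt}$. A function $F\in L_\infty(G)$ \emph{represents} $\sum a_ne^{-\lambda_ns}$ if $\widehat F(h_n)=a_n$ for all $n$ and $\widehat F$ vanishes at all other characters. The series so represented form the Banach space $\mathcal H_\infty(\lambda)$, with norm $\|F\|_{L_\infty(G)}$. The space $\Hp$ consists of all $D$ with $\tau_\sigma D\in\mathcal H_\infty(\lambda)$ for every $\sigma>0$, and carries the norms $\|\tau_\sigma D\|_{\mathcal H_\infty(\lambda)}$. It is complete, being a projective limit of Banach spaces.

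The space $\AP$ consists of the holomorphic functions $f$ on $[\re>0]$ which are uniformly almost periodic on every line $[\re=\sigma]$, $\sigma>0$, and whose Bohr coefficients
\[
\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tf(\sigma+it)e^{(\sigma+it)y}\,dt
\]
vanish for all real $y\notin\{\lambda_n\}$. It carries the norms $\|\cdot\|_\sigma$. By Bohr's approximation theorem (see \cite[Chapter~I]{Besicovitch}), the condition on a line says exactly that $f$ is a uniform limit of polynomials on that line.

\begin{proposition}\label{coincide}
For every frequency, $\E=\Hp=\AP$, with the same norms and the same coefficients.
\end{proposition}

\begin{proof}
For $x\ge0$ and $\delta>0$ let $\mu$ be the image under $\beta$ of the measure
\[
e^{-\delta x}e^{-ixt}\,\frac{\delta\,dt}{\pi(\delta^2+t^2)} .
\]
Then $\|\mu\|\le e^{-\delta x}$ and $\widehat\mu(h_n)=e^{-\delta x-\delta|\lambda_n-x|}$. So if $F$ represents $\tau_\rho D$, then $F*\mu$ represents $\tau_{\rho+\delta}(D-B_{x,\delta}D)$, and \eqref{keyE} holds for the norms of $\Hp$. Taking $x=0$ shows that these norms decrease, and letting $x\to\infty$ shows that the polynomials are dense. On polynomials the norms of $\Hp$ and $\E$ agree, by \ref{maxp} and the density of $\beta(\mathbb R)$. Both spaces are therefore completions of the same space, and the coefficients agree by continuity.

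The inclusion $\E\subset\AP$ is clear, and the Bohr coefficient of $f\in\E$ at $\lambda_n$ is $a_n(f)$ by continuity. Conversely, let $f\in\AP$ and $\sigma>0$, and take polynomials $P_j\to f$ uniformly on $[\re=\sigma]$. By \ref{maxp} they converge uniformly on $[\re\ge\sigma]$. Their limit equals $f$ on the boundary line, hence on the whole half plane by the Schwarz reflection principle. Thus $\|f-P_j\|_\sigma\to0$, and $f\in\E$.
\end{proof}

\section{Bounded Dirichlet series}

We come to the main result. It comprises the Schwartz property from \cite[Proposition~5.1]{DFSS} and Theorems~5.2, 5.4, 5.5, 5.6 and 5.10 of that paper. Its Theorem~5.19 is contained in Proposition~\ref{coincide}.

\begin{theorem}\label{main}
Let $\lambda$ be any frequency. Then $\Dp$ is a pre-Fr\'echet Schwartz space, and the following are equivalent.
\begin{enumerate}[(i)]
\item\label{bohr} $\lambda$ satisfies Bohr's theorem.
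\item\label{frechet} $\Dp$ is complete.
\item\label{montel} $\Dp$ is Montel.
\item\label{barrel} $\Dp$ is barrelled.
\item\label{equi} For every $\sigma>0$ there are $0<\rho<\sigma$ and $C>0$ such that $\sup_N\|S_ND\|_\sigma\le C\|D\|_\rho$ for all $D\in\Dp$.
\item\label{coin} $\Dp=\Hp$ or, what is the same, $\Dp=\AP$.
\end{enumerate}
If they hold, the monomials are a Schauder basis of $\Dp$. Moreover, $\Dp$ is nuclear if and only if $L(\lambda)=0$, and then it is a Fr\'echet space.
\end{theorem}

The Schwartz property was proved in Proposition~\ref{completion}. The equivalences all pass through the following condition on partial sums:
\begin{equation}\label{PS}\tag{PS}
\forall\,\sigma>0\ \ \exists\,C>0\ \ \forall\text{ polynomials }P\colon\quad\sup_N\|S_NP\|_\sigma\le C\|P\|_0 .
\end{equation}

\subsection{Partial sums}

\begin{lemma}\label{hump}
If Bohr's theorem holds for $\lambda$, then so does \eqref{PS}.
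\end{lemma}

\begin{proof}
Suppose that \eqref{PS} fails for some $\sigma>0$, and put $M(P)=\max_N\|S_NP\|_\sigma$. Then $M(P)/\|P\|_0$ is unbounded. It remains unbounded among the polynomials whose first $m$ coefficients vanish, for any $m$. Indeed, $|a_n(P)|\le\|P\|_0$ by \eqref{bessel}, so passing from $P$ to $P-S_mP$ changes each of $M(P)$ and $\|P\|_0$ by at most $m\|P\|_0$. We can thus choose polynomials $Q_1,Q_2,\dots$, each beginning after the previous one ends, with
\[
M(Q_j)=1\qquad\text{and}\qquad\|Q_j\|_0\le2^{-j}.
\]
Let $D$ be the Dirichlet series obtained by writing them one after the other. Every partial sum of $D$ has the form $Q_1+\dots+Q_{j-1}+S_NQ_j$, so its modulus at the point $\sigma$ is at most $2$. By \ref{abel}, $D$ converges on $[\re>\sigma]$. Its sum there is $\sum_jQ_j$, which is bounded and holomorphic on $[\re>0]$. But $M(Q_j)=1$ for all $j$, so $D$ fails the Cauchy criterion for uniform convergence on $[\re>\sigma]$. Hence Bohr's theorem fails for $\lambda$.
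\end{proof}

\subsection{Completeness, Montel and bases}

\begin{proof}[Proof of Theorem~\ref{main}, apart from nuclearity]
Assume \eqref{PS}. Applied to $\tau_\sigma P$, it gives $\|S_NP\|_{2\sigma}\le C\|P\|_\sigma$. By continuity,
\[
\|S_Nf\|_{2\sigma}\le C\|f\|_\sigma\qquad\text{for all }f\in\E\text{ and all }N,
\]
which proves \ref{equi}. If $P$ is a polynomial and $N$ is so large that $S_NP=P$, we obtain
\[
\|f-S_Nf\|_{2\sigma}\le(1+C)\|f-P\|_\sigma .
\]
Hence $S_Nf\to f$ for every $f\in\E$, uniformly on each half plane $[\re>\sigma]$ with $\sigma>0$. By Proposition~\ref{completion} this proves \ref{bohr}. It also shows that $\E=\Dp$, which is \ref{frechet}. Finally, it shows that the monomials are a Schauder basis, since the continuity of the $a_n$ makes the expansions unique.

It remains to lead each of the six statements back to \eqref{PS}. For \ref{bohr} this is Lemma~\ref{hump}, and for \ref{equi} it is immediate. Statements \ref{frechet} and \ref{coin} are equivalent by Propositions~\ref{completion} and~\ref{coincide}. Since $\Dp$ is Schwartz, \ref{frechet} implies \ref{montel}, which implies \ref{barrel} by definition.

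So assume \ref{barrel} and fix $\sigma>0$. The continuous functionals $D\mapsto(S_ND)(\sigma)$ converge pointwise on $\Dp$, and are therefore equicontinuous. That is, there are $\rho,C>0$ with $|(S_ND)(\sigma)|\le C\|D\|_\rho$ for all $N$ and $D$. Taking $D=\tau_zP$ with $\re z>0$ gives $|(S_NP)(\sigma+z)|\le C\|P\|_0$, which is \eqref{PS}.
\end{proof}

\subsection{Nuclearity}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Write $X=\Dp$. Let $L(\lambda)=0$ and $0<\rho<\sigma$. By \eqref{bessel} and \eqref{L},
\[
\sum_n\|a_n\|_{X_\rho^*}\,\|e_n\|_\sigma\le\sum_ne^{-\lambda_n(\sigma-\rho)}<\infty .
\]
So $D=\sum_na_n(D)e_n$ is a representation of the form \eqref{nuc}, and $X$ is nuclear. The same estimate gives \ref{equi}, so $X$ is a Fr\'echet space.

Conversely, let $X$ be nuclear and $\sigma>0$. Apply \eqref{nuc} to $f=e_n$ and take the $n$th coefficient. Since $\|e_n\|_\rho\le1$, we get $1\le\sum_j\|\varphi_j\|_{X_\rho^*}|a_n(y_j)|$. Multiply by $e^{-\lambda_n\sigma}$ and take the $\ell_2$-norm in $n$. The triangle inequality and \eqref{bessel} give
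\[
\Big(\sum_ne^{-2\lambda_n\sigma}\Big)^{1/2}\le\sum_j\|\varphi_j\|_{X_\rho^*}\,\|y_j\|_\sigma<\infty .
\]
As $\sigma$ was arbitrary, $L(\lambda)=0$ by \eqref{L}.
\end{proof}

Unlike \cite[Theorem~5.6]{DFSS}, the last argument does not assume that $\Dp$ is complete. We finish with a complement that plays no part in the proof above.

\begin{remark}
After their Theorem~5.5, the authors of \cite{DFSS} ask for a frequency which fails Bohr's theorem although the monomials are a basis of $\Dp$. There is none. To see this we do use the Carleson--Hunt theorem, in the form of \cite[Theorem~2.2]{DSHelson}: there is a constant $K$ such that
\[
\Big\|\sup_N\Big|\sum_{n=1}^Na_nh_n\Big|\,\Big\|_{L_2(G)}\le K\Big(\sum_n|a_n|^2\Big)^{1/2}.
\]
By \eqref{bessel} and the density of $\beta(\mathbb R)$, every polynomial $P$ then admits a real $t$ with $\max_N|(S_NP)(it)|\le2K\|P\|_0$.

If Bohr's theorem fails, then so does \eqref{PS}, and we may choose $\sigma$ and the $Q_j$ as in the proof of Lemma~\ref{hump}. Vertical translations change neither $M(Q_j)$ nor $\|Q_j\|_0$, so we can also arrange that $\max_N|(S_NQ_j)(0)|\le2K$. The partial sums of the resulting series $D$ are now bounded at $0$, and hence $D\in\Dp$. Since the $a_n$ are continuous, the only possible expansion of $D$ in monomials is $D$ itself, and this does not converge in $\|\cdot\|_\sigma$. So the monomials are not a basis.
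\end{remark}

\end{document}
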